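\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bA}{\bm{A}}
\newcommand{\bp}{\bm{p}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Subsidy Bounds for Envy-freeable Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents who share indivisible items with marginal values in $[-1,1]$.
Kawase, Makino, Sumita, Tamura, and Yokoo proved that any EF1 allocation can be made envy-free in polynomial time by reassigning its bundles and paying at most $n-1$ to each agent and $n(n-1)/2$ in total.
We derive this theorem from one counting argument: when the minimum subsidies are sorted, consecutive ones differ by at most one.
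The same argument gives a short proof of their sharper bounds, $n-3/2$ per agent and $(n^2-n-1)/2$ in total, for three or more agents with monotone valuations.
\end{abstract}

\section{Introduction}
A division of items among $n$ agents is \emph{envy-free} if nobody prefers another agent's share to her own.
With indivisible items this may be unattainable, as a single desirable item shows.
One remedy is to tolerate envy that disappears when one item is deleted, which leads to the notion of an EF1 allocation.
Another is to let an outside party pay subsidies, and to ask how much money is needed when no item has a marginal value outside $[-1,1]$.

Brustle et al.~\cite{Brustle} linked the two remedies by turning an EF1 allocation of goods into an envy-free one with a subsidy of at most $2(n-1)$ per agent.
Kawase et al.~\cite{Kawase} lowered this to $n-1$ per agent and $n(n-1)/2$ in total, for an EF1 allocation under arbitrary valuations.

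The difficulty is that the bundles may have to be reassigned before any subsidy can remove the envy, and the reassignment can create envy much larger than one.
The proof in~\cite{Kawase} handles this in four steps.
It shows that the minimum subsidies do not depend on the choice of an optimal assignment.
It raises the diagonal of the valuation matrix until the original assignment becomes optimal.
It verifies that this leaves the minimum subsidies unchanged.
Finally, it counts edges in a forest of longest paths.\footnote{Descriptions of the proofs in~\cite{Kawase}, and the numbering of its statements, refer to the arXiv version.}

\subsection*{Our Results}
We prove the main theorem of~\cite{Kawase} without any of these steps (Theorem~\ref{thm:main}).
The whole argument is as follows.
Sort the bundles by their minimum subsidies, and suppose that two consecutive subsidies differ by more than one.
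An agent who \emph{initially} owned a bundle above this gap strictly prefers that bundle, with its subsidy, to everything below the gap, because her initial envy was at most one.
There are as many such agents as there are bundles above the gap, so these agents receive exactly those bundles.
All subsidies above the gap can then be lowered a little, which contradicts minimality.
Hence the sorted subsidies are at most $0,1,\dots,n-1$.
The same argument yields the finer estimate of~\cite{Kawase} in terms of the individual envies (Lemma~\ref{lem:profile}).

We also reprove the second theorem of~\cite{Kawase}, on monotone valuations (Theorem~\ref{thm:monotone}).
The original proof selects a special EF1 allocation by an additional matching computation, moves one item, and uses four further lemmas to analyze two candidate assignments.
We keep the move of one item, but start from any EF1 allocation and then let one agent choose her favorite bundle.
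A single lemma suffices for the analysis.

The bounds themselves are those of~\cite{Kawase}; our contribution is the proofs, which use no result of that paper.

\subsection*{Related Work}
Halpern and Shah~\cite{HS} characterized the allocations that subsidies can make envy-free and showed how to compute the minimum subsidies.
A total of $n-1$ is sufficient, and in the worst case necessary, for additive goods~\cite{Brustle}, for additive mixtures of goods and chores~\cite{Lu}, and for marginal values in $\{0,1\}$~\cite{Barman}.
Beyond such classes, a total of $O(n^{3/2}\sqrt{\log n})$ was obtained by Dupr\'e la Tour and Fujii~\cite{DF} when $n$ is a prime power, and by Dupr\'e la Tour and Suzuki~\cite{DS} for every $n$ when the valuations are all nonnegative or all nonpositive.
These asymptotically smaller bounds are existence results based on topological theorems.
They do not give the polynomial-time guarantees treated here, for which we know of no earlier proof other than that of~\cite{Kawase}.

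Shifting the payments on a set of objects by a common small amount is a classical device in assignment markets and in fair division with money~\cite{DGS,ADG,Aragones}.
In particular, the first half of our key lemma is a condition on demand sets of the kind that characterizes extreme equilibrium prices; see Mishra and Talman~\cite{MT}.
What we add is to apply this device at each gap of the sorted subsidies and to charge the gap to the initial envy of a single agent.

\section{Preliminaries}
Let $[n]=\{1,\dots,n\}$ be the agents and $M=\{e_1,\dots,e_m\}$ the items.
Agent $i$ has a valuation $v_i\colon 2^M\to\mathbb{R}$, accessed by value queries, and adding one item to a set changes $v_i$ by at most $1$ in absolute value.
The valuations are \emph{monotone} if no marginal value is negative.
They are \emph{doubly monotone} if, for each agent and each item, the marginal values of that item are all nonnegative or all nonpositive.

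An \emph{allocation} $\bA=(A_1,\dots,A_n)$ partitions $M$ into possibly empty bundles, with $A_i$ going to agent $i$.
Together with payments $s_1,\dots,s_n\ge0$, it is \emph{envy-free} if $v_i(A_i)+s_i\ge v_i(A_j)+s_j$ for all $i,j$.
The \emph{envy} of agent $i$ in $\bA$, measured without payments, is
\[
\eps_i=\max_{j\in[n]}v_i(A_j)-v_i(A_i)\ \ge 0.
\]
For a positive integer $c$, the allocation is \emph{EF$c$} if for all $i,j$ there is a set $X\subseteq A_i\cup A_j$ with $|X|\le c$ and $v_i(A_i\setminus X)\ge v_i(A_j\setminus X)$.
Each deleted item changes only one side of this comparison, and by at most $1$.
Thus every envy in an EF$c$ allocation is at most $c$.

An EF1 allocation is computable in polynomial time for monotone valuations~\cite{Lipton}, for doubly monotone valuations with known signs~\cite{BSV}, and for two agents with any valuations~\cite{Berczi}.
In the last two cases we need only that every envy is at most $1$.
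For completeness, the appendix obtains this directly from value queries.

\subsection{Minimum Subsidies}
Fix an allocation $\bA$ and write $w_{i,j}=v_i(A_j)$.
We attach subsidies to bundles.
Given $\bp\in\mathbb{R}^n_+$, agent $i$ \emph{demands} bundle $j$ if $j$ maximizes $w_{i,j}+p_j$.
The vector $\bp$ \emph{supports} a permutation $\sigma$ of $[n]$ if every agent $i$ demands bundle $\sigma(i)$.
Equivalently, it is envy-free to give each agent $i$ the bundle $A_{\sigma(i)}$ and the payment $p_{\sigma(i)}$.
We recall a standard fact, together with its proof.

\begin{lemma}[Halpern and Shah~\cite{HS}]\label{lem:HS}
For any real $n\times n$ matrix $w$, one can compute in polynomial time a permutation $\sigma$ and a vector $\bp\in\mathbb{R}^n_+$ that is coordinatewise least among the nonnegative vectors supporting $\sigma$.
\end{lemma}
\begin{proof}
Find $\sigma$ maximizing $\sum_i w_{i,\sigma(i)}$ by bipartite matching.
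In the complete digraph on the bundles, give the arc $(\sigma(i),j)$ the length $w_{i,j}-w_{i,\sigma(i)}$.
A vector $\bp$ supports $\sigma$ exactly when $p_a-p_b$ is at least the length of $(a,b)$ for every arc.
No cycle has positive length, since rotating the bundles along it would improve $\sigma$.
So the greatest length $p_a$ of a possibly empty walk starting at $a$ is finite and computable in polynomial time.
This vector is nonnegative and satisfies the arc inequalities.
Summing those inequalities along walks shows that it is the least such vector.
\end{proof}

We fix such a pair $(\sigma,\bp)$ and call $\bp$ the \emph{minimum subsidy vector}.
Its least entry is $0$, since subtracting a common constant does not affect demands.
We always renumber the agents, \emph{each together with her bundle in $\bA$}, so that
\[
0=p_1\le p_2\le\dots\le p_n.
\]
Thus $A_i$ remains the initial bundle of agent $i$, and $\eps_i=\max_j w_{i,j}-w_{i,i}$ remains her initial envy.

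\section{Subsidy Bounds for EF1 Allocations}
Everything follows from the next lemma, which holds for any real matrix $w$.

\begin{lemma}\label{lem:gap}
If $p_{k-1}<p_k$, then some agent $i\ge k$ demands some bundle $j<k$.
For any such $i$ and $j$,
\begin{equation}\label{eq:gap}
p_i-\eps_i\le p_j\le p_{k-1}<p_k\le p_i.
\end{equation}
In particular, $p_k-p_{k-1}\le\eps_i$.
\end{lemma}
\begin{proof}
Let $H=\{k,\dots,n\}$, and suppose that the agents in $H$ demand only bundles in $H$.
Then $\sigma(H)\subseteq H$, and so $\sigma(H)=H$.
Lower the subsidy of every bundle in $H$ by the same small amount; the subsidies stay nonnegative because $p_k>0$.
An agent in $H$ still demands her bundle under $\sigma$, because she strictly preferred it to every bundle outside $H$.
So does an agent outside $H$, because the subsidy of her bundle under $\sigma$ is unchanged and no subsidy has risen.
This contradicts the minimality of $\bp$.

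Hence some agent $i\ge k$ demands a bundle $j<k$.
Then $w_{i,j}+p_j\ge w_{i,i}+p_i$, which gives $p_j\ge p_i-\eps_i$.
The rest of~\eqref{eq:gap} is the ordering of $\bp$.
\end{proof}

\begin{theorem}[Kawase et al.~\cite{Kawase}]\label{thm:main}
Given an allocation in which every envy is at most $c$, such as an EF$c$ allocation, one can reassign its bundles and compute envy-free payments of at most $c(n-1)$ per agent and $c\,n(n-1)/2$ in total, in polynomial time.
In particular, for doubly monotone valuations, and for $n=2$, an envy-free allocation with payments of at most $n-1$ per agent and $n(n-1)/2$ in total exists and is computable in polynomial time.
\end{theorem}
\begin{proof}
Compute $(\sigma,\bp)$ by Lemma~\ref{lem:HS}.
We have $p_1=0$, and $p_k-p_{k-1}\le c$ for all $k\ge2$ by Lemma~\ref{lem:gap}.
Hence $p_k\le c(k-1)$, and both bounds follow.
In the two special cases, an allocation with $c=1$ can be found in polynomial time, as noted in Section~2.
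\end{proof}

For $c=1$, neither bound can be lowered if the given bundles must be kept intact~\cite[Example~1]{Kawase}.
Lemma~\ref{lem:gap} also gives the following refinement, which is Lemma~3 of~\cite{Kawase} and which we use in the next section.

\begin{lemma}\label{lem:profile}
For every $k\in[n]$, the subsidy $p_k$ is at most the sum of the $k-1$ largest numbers among $\eps_1,\dots,\eps_n$.
\end{lemma}
\begin{proof}
We may assume that $p_k>0$.
By~\eqref{eq:gap}, each of the intervals $[p_1,p_2],\dots,[p_{k-1},p_k]$ that has positive length lies in one of the $n$ intervals $[p_i-\eps_i,\,p_i]$.
So at most $k-1$ of the latter intervals cover $[0,p_k]$, and the claim follows by comparing lengths.
\end{proof}

\section{Sharper Bounds for Monotone Valuations}
For monotone valuations, moving at most one item saves a further half unit.

\begin{theorem}[Kawase et al.~\cite{Kawase}]\label{thm:monotone}
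For $n\ge3$ agents with monotone valuations, an envy-free allocation with payments of at most $n-3/2$ per agent and $(n^2-n-1)/2$ in total exists and is computable in polynomial time.
\end{theorem}

Let $\bA$ be any EF1 allocation, and let $\bp$ be its minimum subsidy vector.
The case that needs work is $p_n>n-3/2$, which we assume until the final proof.
The $n-1$ gaps $p_k-p_{k-1}$ are at most $1$ each and add up to $p_n$, so together they fall short of $n-1$ by less than $1/2$.
Therefore
\begin{equation}\label{eq:spread}
p_i-p_j>i-j-\tfrac12\qquad\text{for all }j<i.
\end{equation}
In particular, every gap is positive.
For each $k\ge2$, Lemma~\ref{lem:gap} provides an agent $i\ge k$ who demands a bundle $j<k$, with $p_i-p_j\le1$.
By~\eqref{eq:spread}, this forces $i=k$ and $j=k-1$.
So agent $k$ demands bundle $k-1$, that is,
\begin{equation}\label{eq:demand}
v_k(A_j)\le v_k(A_{k-1})-(p_j-p_{k-1})\qquad\text{for all }k\ge2\text{ and }j\in[n].
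\end{equation}
Taking $j=k$ shows that $v_k(A_k)<v_k(A_{k-1})$.

Since agent $2$ envies $A_1$, the EF1 property and monotonicity give an item $e\in A_1$ with $v_2(A_1\setminus\{e\})\le v_2(A_2)$.
Following~\cite{Kawase}, we move this item to the last bundle:
\[
(B_1,\dots,B_n)=(A_1\setminus\{e\},\,A_2,\dots,A_{n-1},\,A_n\cup\{e\}).
\]
Every agent but the first now has two acceptable bundles.

\begin{lemma}\label{lem:two}
Let $k\ge2$, and suppose that agent $k$ holds $B_{k-1}$ or $B_k$.
Then her envy toward the bundles $B_1,\dots,B_n$ is at most $1/2$ if $k=2$, and at most $1$ if $k\ge3$.
\end{lemma}
\begin{proof}
Let $k=2$ and $u=v_2(A_1)$.
The choice of $e$ and the bound on marginal values give $v_2(B_2)\ge v_2(B_1)\ge u-1$.
It thus suffices to show that $v_2(B_j)\le u-1/2$ for all $j\ge2$.
By~\eqref{eq:demand}, we have $v_2(B_j)\le u-p_j$ for $2\le j<n$, and $v_2(B_n)\le u-p_n+1$.
The claim follows because $p_j>1/2$ by~\eqref{eq:spread}, and $p_n>n-3/2\ge3/2$.

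Let $k\ge3$ and $u=v_k(A_k)$.
Both $B_{k-1}=A_{k-1}$ and $B_k\supseteq A_k$ are worth at least $u$ to agent $k$.
It thus suffices to show that $v_k(B_j)\le u+1$ for all $j$.
For $j<n$, this holds because $B_j\subseteq A_j$ and $\eps_k\le1$.
For $j=n$, it is enough that $v_k(A_n)\le u$.
This is trivial if $k=n$.
If $k<n$, then $p_n-p_{k-1}>1$ by~\eqref{eq:spread}, and~\eqref{eq:demand} gives $v_k(A_n)<v_k(A_{k-1})-1\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Compute an EF1 allocation $\bA$ and its minimum subsidy vector $\bp$.
If $p_n\le n-3/2$, keep $\bA$.
Otherwise, form $B_1,\dots,B_n$ as above and let agent $1$ take her favorite bundle $B_t$.
Give $B_{k-1}$ to each agent $k$ with $2\le k\le t$, and $B_k$ to each agent $k>t$.
In this allocation agent $1$ has no envy.
By Lemma~\ref{lem:two}, agent $2$ has envy at most $1/2$, and everyone else has envy at most $1$.
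The $n-1$ largest envies therefore add up to at most $n-3/2$, and by Lemma~\ref{lem:profile} no minimum subsidy of the new allocation exceeds this amount.

In both cases we have an allocation whose envies are at most $1$ and whose largest minimum subsidy is at most $n-3/2$.
Its $k$th smallest minimum subsidy is at most $k-1$ by Lemma~\ref{lem:profile}, so the total is at most
\[
\sum_{k=1}^{n-1}(k-1)+n-\frac32=\frac{n^2-n-1}{2}.
\]
Lemma~\ref{lem:HS} computes the final assignment and payments, and every step takes polynomial time.
\end{proof}

\appendix
\section{Finding an Allocation with Envy at Most One}
The two constructions below adapt cut-and-choose and the envy-cycle algorithms of~\cite{Lipton,BSV}.
They can replace the citations of~\cite{Berczi,BSV} in Theorem~\ref{thm:main}, and they do not require the signs of the items to be known.

\paragraph{Two agents.}
Let $P_t=\{e_1,\dots,e_t\}$ and $f(t)=v_1(P_t)-v_1(M\setminus P_t)$ for $0\le t\le m$.
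Since $f(m)=-f(0)$ and consecutive values of $f$ differ by at most $2$, some $t$ satisfies $|f(t)|\le1$.
Let agent $2$ choose between $P_t$ and $M\setminus P_t$, and give the other bundle to agent $1$.

\paragraph{Doubly monotone valuations.}
Start with empty bundles and add the items one at a time, keeping every envy at most $1$.
Before adding an item $e$, rotate bundles along cycles of the relation ``$i$ strictly prefers the bundle of $j$ to her own'' until no cycle remains.
No envy increases, and at most $n^2$ rotations occur, since each one moves some agent up her ranking of the current bundles and moves nobody down.

Let $G$ be the set of agents $i$ with $v_i(A_j\cup\{e\})>v_i(A_j)$ for some current bundle $A_j$.
If $G\ne\emptyset$, give $e$ to an agent of $G$ whom no agent of $G$ envies.
By double monotonicity, her own value does not fall.
The other agents of $G$ now envy her by at most $1$, and agents outside $G$ value her bundle no more than before.
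If $G=\emptyset$, give $e$ to an agent who envies nobody.
Her envy becomes at most $1$, and nobody values her bundle more than before.
In both cases the required agent exists because the envy relation is acyclic.

\end{document}
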